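\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\begin{document}
\title{Resolving a mixed phase space via the overlap intensity-level velocity
correlator: exact semiclassical laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correlation between spectral intensities and level velocities indicates
which couplings control the flow of vibrational energy out of a bright state.
Its semiclassical theory has rested on the diagonal approximation, and has not
been carried through for the mixed phase spaces typical of molecules. Here its
leading asymptotics are proved for wave packets on Diophantine tori, including
tori inside resonance zones and stable periodic orbits. The result holds for
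almost every value of the couplings, under a local nondegeneracy condition and
at any sufficiently fine power-law resolution. Nothing is assumed about the
dynamics elsewhere. For a torus of dimension $r$, $d$ degrees of freedom and a
fixed energy window, the correlator scales as $\hbar^{d/2-r/4}$ with an
explicit amplitude. This determines the depth, width and shape of the dip
observed at stable orbits. The main tool is an exact inequality of level
dynamics, which forces nearly degenerate levels to move together. The velocity
variance, the covariance in chaotic regions and the effect of resolving
tunneling multiplets are also treated, and the theory is applied to a two-mode
spectroscopic Hamiltonian.
\end{abstract}
\maketitle

\section{Introduction}

Intramolecular vibrational energy redistribution (IVR) appears in a high
resolution spectrum as the splitting of a bright state into many
lines~\cite{gruebele}. It is difficult to tell from the lines alone which terms
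of the Hamiltonian are responsible. More can be learned by changing a coupling
and following the levels, since states localized in the same part of phase
space tend to move together~\cite{wj}. Tomsovic~\cite{st} turned this tendency
into a correlation coefficient $C_z$ between the level velocities and the
intensities of a probe state $|z\rangle$. Its first semiclassical theory
concerned chaotic systems~\cite{cllt}.

Keshavamurthy, Cerruti and Tomsovic~\cite{kct} brought the measure to IVR and
developed a theory for integrable systems, using the Berry--Tabor sum, the
diagonal approximation and a classical sum rule. Their computations showed that
$C_z$ picks out resonance zones and has a dip at the periodic orbits, which
they attributed to a large intensity variance. They predicted
$C_z\sim\hbar^0$. In a sequel~\cite{ckt} they revised this to
$\hbar^{(d-1)/4}$ for narrow energy windows and extended the approximation to
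near-integrable systems. That paper left the intensity variance in resonance
zones open. It also found that the velocity variance of a mixed system is not
obtained by adding the regular and chaotic sum rules.

The obstacle to an exact treatment is dynamical tunneling. A KAM torus carries
very accurate approximate eigenstates, or quasimodes~\cite{cdv,laz,popov}. A
true eigenstate, however, may mix a quasimode with states from anywhere on the
energy shell, and its velocity then need not be that of the torus. Asch and
Knauf~\cite{ak} met this problem for Bloch electrons. They counted the affected
states, which leaves an error proportional to the volume outside the KAM set,
and proposed that joint quasimodes of energy and velocity would take one
further. Level motion was also used by Hassell~\cite{hassell} and
Gomes~\cite{gomes} to exclude equidistribution, and in Refs.~\cite{gh,yl} to
find eigenstates with positive weight on tori. These results do not determine
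the spectrum of a given wave packet, which involves a vanishing fraction of all
the levels.

The aim of this work is to derive the correlator on an individual torus of a
mixed system, with no uncontrolled approximation. We do not try to exclude
tunneling. We show instead that, for almost all couplings, levels close enough
to share a quasimode have the same velocity. The velocities then act as the
missing quantum numbers and keep distinct quasimodes apart in energy, which
replaces the diagonal approximation. The principal result is
Eq.~(\ref{main}).

Section II gives the definitions and hypotheses. The velocities, the
intensities and their correlation are derived in Sec.~III. In Sec.~IV the
hypotheses of the main result are checked for the model of Ref.~\cite{kct}, and
the dip is computed. Section V concludes.

\section{Intensity-level velocity correlation function: Background}

Let
\begin{equation}
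\widehat H(\tau)=\widehat H_0+\sum_{j=1}^k\tau_j\widehat V_j
\end{equation}
act on $L^2(\mathbb R^d)$, with $\tau$ in a compact box. The operators are Weyl
quantizations of smooth real functions of $z=(q,p)$. For some $\ell>0$, these
functions and all their derivatives are $O((1+|z|)^\ell)$, and
$H(\tau)\geq c|z|^\ell-C$ throughout the box. Ordering corrections of higher
order in $\hbar$ are allowed. As in the scaling of Ref.~\cite{kct}, Planck's
constant is divided by a large number, and we take $\hbar=1,1/2,1/3,\dots$. For
small $\hbar$ the operators $\widehat H(\tau)$ have a common domain and
discrete spectrum, and $\widehat V_j(\widehat H+C)^{-1}$ is uniformly bounded.
Weyl's law, Egorov's theorem and the symbol calculus are used in their standard
forms~\cite{ds,zworski}. The symbol $O(\hbar^\infty)$ means smaller than every
power of $\hbar$.

Write $V=V_1$ for the perturbation under study. For an orthonormal eigenbasis
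$|\alpha\rangle$ and a standard coherent state $|z\rangle$, the velocities and
intensities are
\[
v_\alpha=\partial E_\alpha/\partial\tau_1=\langle\alpha|\widehat V|\alpha\rangle,
\qquad p_{z\alpha}=|\langle z|\alpha\rangle|^2 .
\]
Fix a compact energy window $W$ such that $\Gamma=H^{-1}(W)$ has positive
volume $|\Gamma|$ and contains no equilibrium. The window holds
$N\sim|\Gamma|/(2\pi\hbar)^d$ levels. Averages over them are written
$\langle\cdot\rangle$, and classical averages over $\Gamma$ are written
$\langle\cdot\rangle_\Gamma$. Sums over levels run over $W$ unless indicated.
The correlator is
\begin{equation}
C_z^\epsilon=\frac{Cov_z}{\sigma_z\sigma_E},\qquad
Cov_z=\langle p_{z\alpha}(v_\alpha-\langle v\rangle)\rangle,\qquad
\sigma_z^2=\frac{\cP_\epsilon}{N}-\langle p_{z\alpha}\rangle^2 ,
\label{def}
\end{equation}
where $\sigma_E^2$ is the variance of the $v_\alpha$ and
\begin{equation}
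\cP_\epsilon=\sum_{\alpha,\beta}
\frac{4\epsilon^2\,p_{z\alpha}p_{z\beta}}{4\epsilon^2+(E_\alpha-E_\beta)^2},
\qquad \cP_0=\sum_\alpha p_{z\alpha}^2 .
\end{equation}
Here $\cP_\epsilon$ is $2\pi\epsilon$ times the integrated square of the
strength function with Lorentzian lines of width $\epsilon$. This is how the
intensity variance enters the theory of Refs.~\cite{kct,ckt}, with $\epsilon$
below the mean spacing. We take $\epsilon=\hbar^M$ for any fixed $M\geq2d+7$.
The fully resolved correlator $C_z^0$ is treated in Sec.~III\,E. Neither
$Cov_z$ nor $\sigma_E$ is smoothed.

A \emph{Diophantine $r$-torus}, $1\leq r\leq d$, is a set $\Lambda=\{J=0\}$ in
a canonical chart
$(\Phi,J',Q,P)\in\mathbb T^r\times\mathbb R^r\times\mathbb R^{2(d-r)}$,
where $J=(J',J'')$ and $J''_l=(Q_l^2+P_l^2)/2$, with two properties. First,
$H-h(J)$ vanishes to infinite order on $\Lambda$ for some smooth $h$. Second,
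$\Omega=\nabla h(0)$ satisfies $|\Omega\cdot n|\geq c|n|^{-s}$ for some $c,s>0$
and all integer vectors $n\neq0$. Birkhoff's normal form supplies such a chart
for every smooth Lagrangian torus with Diophantine linear motion ($r=d$). It
also does so for every elliptic periodic orbit with Diophantine frequencies
($r=1$).

Let $y(J)$ be the average of $(H,V_1,\dots,V_k)$ over the $d$ angles conjugate
to $J$. We call $\Lambda$ \emph{transversal} if
\begin{equation}
\operatorname{rank}\,\partial y/\partial J\,(0)=d .
\label{trans}
\end{equation}
For $d=2$ a single coupling suffices, and the condition is the analog of the
one used in Ref.~\cite{gh}. Finally, $\overline V(z)$ denotes the infinite-time
average of $V$ along the trajectory through $z$. It exists almost everywhere,
and on $\Lambda$ it equals the torus average of $V$.

\section{Semiclassical theory for $C_z$ in the mixed case}

\subsection{Level velocities}

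We begin with an exact inequality for the Pechukas--Yukawa motion of
levels~\cite{py}. It combines the concavity of eigenvalue sums~\cite{fan} with
a pair virial of the kind used in interaction Morawetz estimates~\cite{pv}.

Vary one coupling $t$ over a compact interval and order all the levels
increasingly. Suppose that $|v_\alpha|\leq B$ for $\alpha\leq n$. By analytic
perturbation theory~\cite{kato}, these $n$ levels are analytic except at
finitely many crossings. Away from the crossings, $\widehat V$ restricted to
each of their eigenspaces is a multiple of the identity. The sum
$S_l=E_1+\dots+E_l$ is the minimum of $\operatorname{Tr}\Pi\widehat H(t)$ over
projectors $\Pi$ of rank $l$, so it is concave in $t$. Its kinks therefore
contribute positively to $-S_l''$, and second-order perturbation theory gives,
in the sense of measures,
\begin{equation}
-S_l''\geq2\sum_{\alpha\leq l<\beta}\frac{|V_{\alpha\beta}|^2}{E_\beta-E_\alpha}.
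\label{conc}
\end{equation}
Degenerate pairs have $V_{\alpha\beta}=0$ and are omitted.

For $\delta>0$ let $\phi(x)=\max(-1,\min(1,x/\delta))$, and put
\[
c_\alpha=\sum_{\beta\leq n}\phi(E_\alpha-E_\beta)-(n-1)\quad(\alpha\leq n),
\qquad c_{n+1}=0 .
\]
These weights are Lipschitz in $t$ and nondecreasing in $\alpha$. They are
nonpositive and sum to $-n(n-1)$. Hence
\[
\Psi=\sum_{\alpha\leq n}c_\alpha v_\alpha=-\sum_{l\leq n}(c_{l+1}-c_l)S_l'
\]
obeys $|\Psi|\leq Bn(n-1)$. Differentiation and Eq.~(\ref{conc}) give
\[
\Psi'\geq\sum_{\alpha<\beta\leq n}\left[\phi'(E_\beta-E_\alpha)(v_\alpha-v_\beta)^2
+2\,\frac{c_\beta-c_\alpha}{E_\beta-E_\alpha}\,|V_{\alpha\beta}|^2\right].
\]
Every term of
$c_\beta-c_\alpha=\sum_{\gamma\leq n}[\phi(E_\beta-E_\gamma)-\phi(E_\alpha-E_\gamma)]$
is nonnegative, and the terms $\gamma=\alpha,\beta$ add up to
$2\phi(E_\beta-E_\alpha)$. Integration over $t$ yields
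\begin{equation}
\int D_\delta\,dt\leq2Bn(n-1)\,\delta,\qquad
D_\delta=\sum_{\substack{\alpha<\beta\leq n\\E_\beta-E_\alpha<\delta}}
\left[(v_\alpha-v_\beta)^2+4|V_{\alpha\beta}|^2\right].
\label{virial}
\end{equation}
The bound is sharp within a factor of two. If $n/2$ uncoupled levels of slope
$B$ cross $n/2$ levels of slope $-B$, the integral equals $Bn^2\delta$.

Now restrict $D_\delta$ to levels below a fixed energy. Equation~(\ref{virial})
applies with $n=O(\hbar^{-d})$ and $B=O(1)$, uniformly in the other couplings.
Since $\sum_\hbar\hbar^2$ converges, the series
$\sum_\hbar\hbar^{2d+2-L}D_{3\hbar^L}$ is integrable over the box for each
integer $L$. Thus, for almost every $\tau$,
\begin{equation}
D_{3\hbar^L}=O(\hbar^{L-2d-2})
\label{typ}
\end{equation}
for all $L$, all $V_j$ and all energy cutoffs. Discarding also the null set of
crossings, we call such $\tau$ \emph{typical}, and fix one from now on. The
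definition does not refer to any torus or probe state.

Let $u$ be a unit vector with $\|(\widehat H-\mu)u\|=O(\hbar^\infty)$ and
$\mu\in W$. Let $\Pi$ project on the levels within $\hbar^L$ of $\mu$. By the
spectral theorem, $(1-\Pi)u$ and $\widehat H(1-\Pi)u$ are $O(\hbar^\infty)$,
and therefore so is $\widehat V(1-\Pi)u$. For any level $\alpha$ in the range
of $\Pi$, the squared Hilbert--Schmidt norm of $\Pi\widehat V\Pi-v_\alpha\Pi$
is at most $D_{3\hbar^L}$. Consequently
\begin{equation}
|E_\alpha-\mu|\leq\hbar^L\quad\Longrightarrow\quad
v_\alpha=\langle u|\widehat V|u\rangle+O(\hbar^{L/2-d-1}),
\label{lock}
\end{equation}
and likewise for each $V_j$. Every such quasimode is thus a joint quasimode in
the sense of Ref.~\cite{ak}. Some couplings must be excluded. In a symmetric
double well an odd perturbation gives $v_\alpha=0$ for all levels, although its
expectation in either well need not be small.

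\subsection{Overlap intensities}

Let $\Lambda$ be a Diophantine $r$-torus with energy in the interior of $W$.
Center the probe at $z=z_0+\sqrt\hbar\,\zeta$, with $z_0\in\Lambda$ and $\zeta$
fixed. We use two published facts. First, the chart around $\Lambda$ is
quantized by a Fourier integral operator $U$ that is microlocally unitary near
$\Lambda$ and obeys Egorov's theorem. It acts on functions of $(\Phi,Q)$ with
Floquet conditions set by the actions and Maslov indices of
$\Lambda$~\cite{cdv,popov,gp}. Second, such an operator maps a wave packet of
width $\sqrt\hbar$ to another one. The new profile has an expansion in powers
of $\sqrt\hbar$ in the Schwartz class, with leading term determined by the
linearized map~\cite{guw}.

We recall the normal form construction of Refs.~\cite{cdv,popov,gp}. Up to
terms flat on $\Lambda$, the symbol of $U^\dagger\widehat HU$ is
$h(J)+\hbar R_1+\hbar^2R_2+\cdots$. Conjugation by
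$\exp(i\hbar^{l-1}\widehat A_l)$ changes $R_l$ by the Poisson bracket of $h$
with $A_l$. In the Fourier--Taylor expansion at $\Lambda$, the leading part of
this bracket multiplies the angular harmonic $n$ by $i\Omega\cdot n$. The
Diophantine condition allows all harmonics $n\neq0$ to be removed, order by
order, with smooth coefficients. We sum the series by Borel's lemma and absorb
the conjugations into $U$. The resulting operator commutes with all
$\widehat J_l$, apart from a remainder flat in $\hbar$ and in the distance to
$\Lambda$.

The joint eigenfunctions $e_m$ of the $\widehat J_l$ are plane waves times
Hermite functions. Their eigenvalues are
$J_m=(\sqrt\hbar\,x_m,\hbar(n_m+\frac12))$, where $x_m$ runs over a translate
of $\sqrt\hbar\,\mathbb Z^r$. We keep those with $|J_m|\leq\hbar^{1/3}$, on
which the remainder is $O(\hbar^\infty)$, and put $u_m=Ue_m$. Uniformly up to
$O(\hbar^\infty)$, the $u_m$ are orthonormal, $\widehat Hu_m=\mu_mu_m$, and
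\begin{equation}
(\mu_m,\langle u_m|\widehat V_1|u_m\rangle,\dots,
\langle u_m|\widehat V_k|u_m\rangle)=y^\hbar(J_m),\qquad
y^\hbar=y+O(\hbar)\ \text{in }C^1 .
\label{label}
\end{equation}
Equation~(\ref{label}) holds because diagonal matrix elements depend only on
the angle average of the symbol. Write $\nu_m=\langle u_m|\widehat V|u_m\rangle$.

Let $S$ be the Jacobian matrix of the chart at $z_0$ and $\Sigma=SS^T$. In
chart variables measured from $z_0$ in units of $\sqrt\hbar$, the leading
profile of $U^\dagger|z\rangle$ is a Gaussian state $\psi$. Its Wigner function
has mean $S\zeta$ and covariance $\Sigma/2$. Let $\rho_n(x)$ be the joint
probability density in $\psi$ of $x=J'/\sqrt\hbar$ and the oscillator quantum
numbers $n$. The Fourier coefficients of a localized packet are samples of its
Fourier transform, and the Hermite coefficients of a Schwartz function decay
rapidly. Hence, for every $L$,
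\begin{equation}
w_m\equiv|\langle u_m|z\rangle|^2=\hbar^{r/2}\left[\rho_{n_m}(x_m)
+O\!\left(\hbar^{1/2}(1+|x_m|+|n_m|)^{-L}\right)\right],
\label{weights}
\end{equation}
and $|z\rangle$ lies in the span of the $u_m$ up to $O(\hbar^\infty)$. Gaussian
weights of this kind are familiar in regular regimes~\cite{ckt,lerma}. What
remains is to pass from them to the true intensities.

Let $f(E,v)$ be bounded, with Lipschitz constant at most a power of $1/\hbar$.
Since $L$ is arbitrary in Eq.~(\ref{lock}), the operator
$\sum_\alpha f(E_\alpha,v_\alpha)|\alpha\rangle\langle\alpha|$ multiplies $u_m$
by $f(\mu_m,\nu_m)$, up to $O(\hbar^\infty)$. There are only polynomially many
$u_m$, so
\begin{equation}
\sum_\alpha p_{z\alpha}f(E_\alpha,v_\alpha)=\sum_mw_mf(\mu_m,\nu_m)+O(\hbar^\infty).
\label{joint}
\end{equation}
In particular, Eqs.~(\ref{label}) and (\ref{weights}) give
\begin{equation}
\sum_\alpha p_{z\alpha}=1+O(\hbar^\infty),\qquad
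\sum_\alpha p_{z\alpha}\,[v_\alpha-\overline V(z_0)]^2=O(\hbar).
\label{narrow}
\end{equation}

Now assume that $\Lambda$ is transversal. Put $\eta=\hbar^{2d+6}$ and define
the multiplets $\cM_m=\{\alpha:|E_\alpha-\mu_m|\leq\eta\}$. By
Eq.~(\ref{lock}), the label $y_\alpha=(E_\alpha,\nabla_\tau E_\alpha)$ of a
level in $\cM_m$ satisfies
\begin{equation}
y_\alpha=y^\hbar(J_m)+O(\hbar^2).
\label{ya}
\end{equation}
The derivative of $y^\hbar$ tends to $\partial y/\partial J(0)$ uniformly for
$|J|\leq\hbar^{1/3}$. By Eq.~(\ref{trans}), for $m\neq m'$,
\[
|y^\hbar(J_m)-y^\hbar(J_{m'})|\geq c|J_m-J_{m'}|\geq c\hbar .
\]
No level can therefore belong to two multiplets when $\hbar$ is small. Each
$u_m$ is carried by its own multiplet up to $O(\hbar^\infty)$, and there is a
level within $O(\hbar^\infty)$ of each $\mu_m$. It follows that
\begin{equation}
\sum_{\alpha\in\cM_m}p_{z\alpha}=w_m+O(\hbar^\infty),\qquad
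|\mu_m-\mu_{m'}|>\eta/2\quad(m\neq m').
\label{sep}
\end{equation}

Apply Eq.~(\ref{joint}) to each of the two sums in $\cP_\epsilon$. This
replaces $(p_{z\alpha},E_\alpha)$ by $(w_m,\mu_m)$. By
$2w_mw_{m'}\leq w_m^2+w_{m'}^2$ and Eq.~(\ref{sep}), the terms with $m\neq m'$
total at most
\[
2\sum_{l\geq1}\frac{16\epsilon^2}{l^2\eta^2}\;\sum_mw_m^2=O(\hbar^2)\sum_mw_m^2 .
\]
The diagonal terms form a Riemann sum, and so
\begin{equation}
\cP_\epsilon=\kappa\,\hbar^{r/2}\,[1+O(\hbar^{1/2})],\qquad
\kappa=\sum_n\int\rho_n(x)^2\,dx .
\label{ipr}
\end{equation}

To evaluate $\kappa$, note that the Fourier transform of $\rho_n(x)$ is, up to
a phase, the overlap of $\psi$ with a moved copy of itself. The copy is
translated by a vector $a$ in the $\Phi$ directions and rotated by $R_\theta$
in the $(Q_l,P_l)$ planes. Plancherel's theorem and the overlap of two Gaussian
Wigner functions give
\begin{equation}
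\kappa=\frac1{(2\pi)^d}\int_{\mathbb R^r}da\int_{\mathbb T^{d-r}}d\theta\;
\frac{\exp(-\frac12\,b\cdot\Sigma_\theta^{-1}b)}{\sqrt{\det\Sigma_\theta}},
\label{kappa}
\end{equation}
with $\Sigma_\theta=(\Sigma+R_\theta\Sigma R_\theta^T)/2$ and
$b=a+(R_\theta-1)S\zeta$. For $r=d$ the density $\rho$ is a Gaussian of
covariance $G/2$, and
\begin{equation}
\kappa=(2\pi)^{-d/2}(\det G)^{-1/2},\qquad
G_{ij}=\nabla J_i(z_0)\cdot\nabla J_j(z_0).
\label{gram}
\end{equation}

\subsection{Correlation function}

The mean and variance of the velocities involve all of $\Gamma$. By
completeness of the coherent states, $N^{-1}(2\pi\hbar)^{-d}p_{z\alpha}\,dz$ is
a probability distribution on pairs $(z,\alpha)$. Denote its expectation by
$\Ex$. A coherent state has energy spread $O(\sqrt\hbar)$. Hence the
distribution of $z$ tends in total variation to the uniform one on $\Gamma$,
and $E_\alpha-H(z)\to0$ in probability.

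Let $V_T$ be the average of $V$ along the flow over a time $T$, multiplied by a
smooth energy cutoff equal to one near $W$. The same cutoff is understood in
$\overline V$. For fixed $T$, Egorov's theorem gives
$(2\pi\hbar)^{-d}\int p_{z\alpha}V_T\,dz=v_\alpha+O(\hbar)$, uniformly in
$\alpha$. By the ergodic theorem, $V_T\to\overline V$ in $L^1(\Gamma)$. Taking
$\hbar\to0$ and then $T\to\infty$, we find
\begin{equation}
\Ex\left[f_\alpha\,(\overline V(z)-v_\alpha)\right]\to0
\label{orth}
\end{equation}
for any uniformly bounded numbers $f_\alpha$. The choices $f_\alpha=1$ and
$f_\alpha=v_\alpha$ give
\begin{equation}
\langle v\rangle\to\langle V\rangle_\Gamma,\qquad
\sigma_E^2=\langle\Delta^2\rangle_\Gamma-\cE+o(1),
\label{var}
\end{equation}
where
\[
\Delta(z)=\overline V(z)-\langle V\rangle_\Gamma,\qquad
\cE=\Ex\left[(\overline V(z)-v_\alpha)^2\right].
\]
Let $\cR\subset\Gamma$ be any measurable union of Diophantine $d$-tori.
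Equation~(\ref{narrow}) holds at each of its points interior to $\Gamma$. By
dominated convergence, $v_\alpha$ may be replaced by $\overline V(z)$ in the
contribution of $\cR$ to $\Ex[(v_\alpha-\langle v\rangle)^2]$. Thus
\begin{equation}
\frac1{|\Gamma|}\int_\cR\Delta^2dz-o(1)\leq\sigma_E^2\leq
\frac1{|\Gamma|}\int_\Gamma\Delta^2dz+o(1).
\label{bounds}
\end{equation}

Equations~(\ref{narrow}) and (\ref{var}) show that $N\,Cov_z\to\Delta(z_0)$.
Equation~(\ref{ipr}) shows that $\sigma_z^2\sim\kappa\hbar^{r/2}/N$. Inserting
these in Eq.~(\ref{def}) completes the proof of the main result.

\medskip
\noindent\textbf{Theorem.} \emph{For almost every $\tau$, the following holds on
every transversal Diophantine $r$-torus $\Lambda$ of $H(\tau)$ with energy
interior to $W$. If $z=z_0+\sqrt\hbar\,\zeta$ with $z_0\in\Lambda$, and
$\epsilon=\hbar^M$ with $M\geq2d+7$, then as $\hbar\to0$}
\begin{equation}
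\boxed{\;\sigma_E\,C_z^\epsilon=
\left[\overline V(z_0)-\langle V\rangle_\Gamma+o(1)\right]
\left[\frac{(2\pi)^d}{\kappa\,|\Gamma|}\right]^{1/2}\hbar^{\,d/2-r/4}\;}
\label{main}
\end{equation}
\emph{with $\kappa$ given by Eq.~(\ref{kappa}). The factor $\sigma_E$ is the
same for all probes and obeys Eq.~(\ref{bounds}). In particular, it is bounded
above and away from zero if Diophantine $d$-tori with $\Delta\neq0$ fill a
positive volume.}
\medskip

On a KAM torus, Eq.~(\ref{main}) reads
\begin{equation}
C_z^\epsilon\simeq\frac{\Delta(z_0)}{\sigma_E}\,
\frac{(\det G)^{1/4}}{|\Gamma|^{1/2}}\,(8\pi^3\hbar)^{d/4}.
\label{kam}
\end{equation}
The signal is of order $N^{-1/4}$ in every dimension. It vanishes in the limit,
but stays far above the random matrix level $N^{-1/2}$~\cite{cllt}.

For comparison with Ref.~\cite{ckt}, consider the shrinking window
$|E-H(z_0)|\leq\lambda\sqrt\hbar$. The local Weyl law with remainder gives
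$N\propto\hbar^{1/2-d}$ and replaces $\langle V\rangle_\Gamma$ by the shell
average. The sums over multiplets become integrals over the slab
$|\Omega'\cdot x|\leq\lambda$, where $\Omega'$ consists of the first $r$
frequencies. With $\kappa_i=\sum_n\int_{\rm slab}\rho_n^i\,dx$, one obtains
$\sigma_EC_z^\epsilon=[\Delta+o(1)]\,\kappa_1(\kappa_2N\hbar^{r/2})^{-1/2}$.
The exponent is $d/2-(r+1)/4$. For $r=d$ this is the value $(d-1)/4$ of
Ref.~\cite{ckt}, now established inside resonance zones and in the presence of
chaos.

\subsection{Chaotic regions}

If $\cE\to0$, Eq.~(\ref{var}) and the Cauchy--Schwarz inequality give
\begin{equation}
\sigma_E^2\to\langle\Delta^2\rangle_\Gamma,\qquad
N\,Cov_z\to\Delta(z)\quad\text{in }L^2(\Gamma).
\label{global}
\end{equation}
The amplitude of $C_z^\epsilon$ is then entirely classical, and the covariance
is known in the chaotic regions as well. We give two sufficient conditions.

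For the first, take $f_\alpha=s(E_\alpha)-v_\alpha$ in Eq.~(\ref{orth}), with
$s$ bounded and continuous. This gives
$\cE=\Ex[(\overline V-v_\alpha)(\overline V-s(H))]+o(1)$. The contribution of
$\cR$ tends to zero by Eq.~(\ref{narrow}). Applying the Cauchy--Schwarz
inequality to the rest, we obtain the unconditional bound
\begin{equation}
\limsup_{\hbar\to0}\cE\leq\inf_s\frac1{|\Gamma|}
\int_{\Gamma\setminus\cR}[\overline V-s(H)]^2dz .
\label{defect}
\end{equation}
Thus Eq.~(\ref{global}) holds if the complement of the tori is null or ergodic
on almost every energy shell. Such a sea contributes to $\sigma_E^2$ at order
$\hbar^0$, because its mean velocity generally differs from the overall mean.
This term is absent from the additive formula that was tested and rejected in
Ref.~\cite{ckt}. The limit (\ref{global}) corresponds to the leading term of
the time-correlation formula found there to work numerically.

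For $d=2$ the tori divide the shell into many zones, and a different condition
is appropriate. Call $A$ a \emph{step function} if it is locally constant on
the shell away from finitely many Diophantine 2-tori. Suppose that on almost
every shell $\overline V$ is an $L^2$ limit of step functions. This expresses
the usual picture of one time average per zone. We show that it also implies
$\cE\to0$, by extending Mazur's bound~\cite{mazur} to nearly conserved
operators. The use of tori as barriers goes back to Shnirelman~\cite{laz}, and
was suggested for velocities in Ref.~\cite{ak}.

Fix $E$ interior to $W$ and a step function $A$ on its shell. Near each of the
tori put $\xi=\Omega_2J_1-\Omega_1J_2$. The sign of $\xi$ distinguishes the two
sides of the torus in the shell, and $|J|\leq C(|\xi|+|H-E|)$. Choose a smooth
$\chi$ that takes the two adjacent values of $A$ for arguments beyond $\pm1$.
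Define $X$ microlocally as $U\chi(\widehat\xi/\hbar^{1/3})U^\dagger$ near each
torus, and as the constant $A$ near every other point of the shell. These
definitions agree on overlaps, and a partition of unity joins them into a
bounded Hermitian operator.

Let $F=f((\widehat H-E)/\hbar^{1/3})$, with $f$ real, smooth, compactly
supported and $\int f^2=1$. The symbols of $X$ and $F$ vary on the scale
$\hbar^{1/3}\gg\hbar^{1/2}$, so the symbol calculus applies~\cite{ds,kuster}.
Near the shell, $[\widehat H,X]$ comes only from the normal form remainder in
$|\xi|\leq\hbar^{1/3}$. On the support of $F$ this region has
$|J|=O(\hbar^{1/3})$, where the remainder is $O(\hbar^\infty)$. Hence
$\|[\widehat H,FXF]\|=O(\hbar^\infty)$.

The matrix elements of $FXF$ between levels farther apart than $\eta$ are
therefore negligible. The other off-diagonal elements contribute to
$\operatorname{Tr}FXF\widehat V$ at most
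$\|FXF\|_{\rm HS}\,D_{3\eta}^{1/2}=O(\hbar^{-1}\hbar^2)$. From
$v_\alpha^2\geq2X_{\alpha\alpha}v_\alpha-(X^2)_{\alpha\alpha}$ we get
\[
\sum_\alpha F_{\alpha\alpha}^2v_\alpha^2\geq
2\operatorname{Tr}FXF\widehat V-\operatorname{Tr}F^2X^2-O(\hbar).
\]
Multiply by $(2\pi\hbar)^2\hbar^{-1/3}$. Since $A$ is invariant under the flow,
the right side tends to
\[
\int(2AV-A^2)\,\delta(E-H)\,dz
=\int[\overline V^2-(\overline V-A)^2]\,\delta(E-H)\,dz .
\]
Let $A\to\overline V$ and integrate over $E\in W$. Fatou's lemma and
$\hbar^{-1/3}\int F_{\alpha\alpha}^2\,dE\leq1$ give
$\liminf\langle v^2\rangle\geq\langle\overline V^2\rangle_\Gamma$. By
Eq.~(\ref{var}), $\cE\to0$.

\subsection{Fully resolved spectra}

Resolving the multiplets affects only $\sigma_z$. Almost all the intensity lies
on $o(N)$ levels, so $N\cP_0\to\infty$ and
\begin{equation}
C_z^0=\sqrt{g}\;C_z^\epsilon\,[1+o(1)],\qquad g=\cP_\epsilon/\cP_0\geq1 .
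\end{equation}
The factor $g$ cannot be dropped in general. Suppose that a parity commutes
with the whole family and maps $\Lambda$ to another torus. Each $w_m$ is then
shared equally between even and odd levels, and $\liminf g\geq2$. We show that
$g$ is nevertheless bounded for most probes, by a counting argument related to
those of Refs.~\cite{ak,gh}.

Let $\cT=\mathbb T^d\times\mathcal K$ be a compact family of Diophantine tori
interior to $\Gamma$, lying in one chart $(\Phi,K)$ in which $H-h(K)$ is flat
on $\cT$. KAM theory provides such families~\cite{poschel,laz}. Keep $d-1$ of
the couplings in the labels, and suppose that $y(K)$ is a diffeomorphism near
$\mathcal K$. To each level whose label is within a small fixed distance of
$Y=y(\mathcal K)$, assign the action $K_\alpha=y^{-1}(y_\alpha)$. Let $N_Y$ be
the number of these levels.

Fix $z=(\Phi,K)\in\cT$ and let $N_m$ be the number of levels in $\cM_m$.
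Equation~(\ref{sep}) and two uses of the Cauchy--Schwarz inequality give
\[
\cP_0+O(\hbar^\infty)\geq{\sum_m}'\frac{w_m^2}{N_m}\geq
\Big({\sum_m}'w_m^2\Big)^2\Big/{\sum_m}'w_m^2N_m ,
\]
where the primes restrict the sums to $|x_m|\leq R$. By Eq.~(\ref{ya}), the
levels in $\cM_m$ have $K_\alpha=K+\sqrt\hbar\,x_m+O(\hbar)$. Insert
Eqs.~(\ref{weights}) and (\ref{ipr}), and let $\hbar\to0$ and then
$R\to\infty$. The result is
\[
\limsup_{\hbar\to0}\frac{g(z)}{\Xi(z)}\leq1,\qquad
\Xi(z)=\hbar^{d/2}\sum_\alpha\varphi_z\!\left(\frac{K_\alpha-K}{\sqrt\hbar}\right).
\]
The sum is over the $N_Y$ levels, and $\varphi_z=\rho^2/\kappa$ is a normalized
Gaussian depending continuously on $z$. Each level contributes at most
$(2\pi\hbar)^d[1+o(1)]$ to $\int_\cT\Xi\,dz$, uniformly. For fixed $L$, the
positive part of $\min(g,L)-\Xi$ is bounded and tends to zero pointwise.
Therefore
\begin{equation}
\limsup_{\hbar\to0}\int_\cT\min(g,L)\,dz\leq
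\limsup_{\hbar\to0}\,(2\pi\hbar)^dN_Y\leq|\Gamma| .
\label{gbound}
\end{equation}
Outside a subset of $\cT$ of volume at most $|\Gamma|/L+o(1)$, the fully
resolved correlator thus obeys Eq.~(\ref{kam}) within a factor between $1$ and
$\sqrt L$. This needs no assumption about the rest of phase space.

Suppose further that a condition of Sec.~III\,D holds for each of the $d-1$
perturbations. The distribution of the labels then converges to that of
$(H,\overline V_1,\dots,\overline V_{d-1})$ on $\Gamma$. Suppose also that
almost no point outside $\cT$ has its classical label in $Y$. As the
neighborhood of $Y$ shrinks, the middle term of Eq.~(\ref{gbound}) then
decreases to at most $|\cT|$. Since $g\geq1$, it follows that $g\to1$ in
measure on $\cT$. In this case $C_z^0$ has exactly the amplitude (\ref{kam}).

\section{Application to a model effective Hamiltonian}

The classical limit of the model in Ref.~\cite{kct} is
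\begin{equation}
H=\sum_{j=1}^2(\omega_jI_j+x_{jj}I_j^2)
+2\tau_{11}\sqrt{I_1I_2}\cos(\phi_1-\phi_2)
+2\tau_{21}\sqrt{I_1}\,I_2\cos(\phi_1-2\phi_2),
\end{equation}
with $x_{jj}<0$. It is a polynomial in $(q,p)$ with negative definite quartic
part. The assumptions of Sec.~II hold for $-H$, and the formulas are unchanged
by this reversal of sign. We take $V$ to be a resonance term that is present.

\subsection{Integrable cases}

With one resonance, the polyad $I=I_1+I_2$ or $I=2I_1+I_2$ is one of the
actions. The other action has energy derivative $\pm T/2\pi$ at fixed $I$,
where $T$ is the period of the reduced motion. Hence
$\det G=(T/2\pi)^2|\nabla I\wedge\nabla H|^2$, and Eq.~(\ref{kam}) becomes
\begin{equation}
C_z^\epsilon\simeq\frac{2\pi\Delta(z_0)}{\sigma_E}
\left[\frac{\hbar\,T\,|\nabla I\wedge\nabla H|}{|\Gamma|}\right]^{1/2}.
\label{single}
\end{equation}
Neither a sum over periodic orbits nor explicit action-angle variables are
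required. If the frequency ratio is nonconstant on each family of tori, then
$\cR$ can be taken of full volume and
$\sigma_E^2\to\langle\Delta^2\rangle_\Gamma$.

Since $y=(h,\partial_\tau h)$, transversality means
\begin{equation}
\Omega_1\,\partial_\tau\Omega_2-\Omega_2\,\partial_\tau\Omega_1\neq0 .
\label{ratio}
\end{equation}
In words, the coupling must change the frequency ratio at fixed actions.
Consider the center of the 1:1 zone, at a point where $I_1I_2$ and the common
unperturbed frequency are nonzero. There $\Omega_1$ is smooth in $\tau_{11}$,
and linearizing the reduced motion gives
\begin{equation}
\Omega_2^2=4\,|(x_{11}+x_{22})\tau_{11}|\sqrt{I_1I_2}\;[1+O(\tau_{11})].
\label{libr}
\end{equation}
The left side of Eq.~(\ref{ratio}) is asymptotic to
$\Omega_1\Omega_2/2\tau_{11}$. For small nonzero coupling, the stable orbit and
the tori around it are therefore transversal.

The dips reported in Ref.~\cite{kct} can now be described quantitatively. At a
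distance $s$ from a nondegenerate stable or unstable orbit of the resonance,
$|\nabla I\wedge\nabla H|$ is of order $s$. The period $T$ stays finite at the
stable orbit. It grows as $|\ln s|$ at the unstable one, when this is
approached transversally to the separatrices. Where $\Delta\neq0$, the
amplitude in Eq.~(\ref{single}) thus has cusps $s^{1/2}$ and
$(s|\ln s|)^{1/2}$, respectively. The covariance does not contain this factor.

At a Diophantine stable orbit, the case $r=1$ of Eq.~(\ref{main}) shows how the
cusp is rounded. The correlator falls from order $\hbar^{1/2}$ on the
surrounding tori to order $\hbar^{3/4}$ within a distance $\sqrt\hbar$ of the
orbit. The profile is given by Eq.~(\ref{kappa}). It is simplest when $\Sigma$
is block diagonal with unit transverse block. The transverse quantum number is
then Poisson distributed with mean $\bar n=\lim J''(z)/\hbar$, and
\begin{equation}
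\kappa=\frac{e^{-2\bar n}\,\mathrm I_0(2\bar n)}{\sqrt{2\pi}\,|\nabla J'|},\qquad
\frac{C_z^\epsilon}{C_{z_0}^\epsilon}\to\frac{e^{\bar n}}{\sqrt{\mathrm I_0(2\bar n)}},
\end{equation}
where $\mathrm I_0$ is the modified Bessel function. For large $\bar n$ the
ratio is asymptotic to $(4\pi\bar n)^{1/4}$, which matches the square root
cusp.

\subsection{Mixed phase space case}

With both resonances present, the theorem applies at almost every
$(\tau_{11},\tau_{21})$, however large, to whichever transversal Diophantine
tori exist. We check that they do exist on an open set of couplings.

Near the center of the 1:1 zone, the Hessian of $h$ is nondegenerate for small
$\tau_{11}$. Its polyad entry has a nonzero limit because the anharmonicity
matrix is definite. Its librational entry tends to the nonzero anharmonicity of
the pendulum, and its mixed entry is $O(|\tau_{11}|^{1/2})$. For sufficiently
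small $\tau_{21}$, the KAM theorem~\cite{poschel,laz} then gives a family $\cT$
of positive volume inside the island. Its chart is smoothly close to the
integrable one, so transversality persists. On a small enough part of the
family $y$ is a diffeomorphism. Hence $\overline V$ is not constant there, and
$\sigma_E$ is bounded away from zero. Equations~(\ref{kam}) and (\ref{gbound})
therefore hold for the two-resonance model with no further assumption.

The stable orbit persists as well. The derivative $\partial y/\partial J(0)$
involves the normal form only through fourth order in $(Q,P)$. It depends
continuously on $\tau_{21}$, since $0<|\Omega_2/\Omega_1|<1/4$ excludes
resonances of those orders. By Eq.~(\ref{libr}), the frequency ratio is a
nonconstant analytic function along the family of orbits, so it is Diophantine
at almost every energy. At those energies the $\hbar^{3/4}$ law survives the
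second resonance.

\section{Summary and Conclusions}

We have obtained the leading asymptotics of the intensity-level velocity
correlator on individual invariant tori of a system that need not be close to
integrable. Its sign is that of the excess of the time averaged perturbation
over the phase space mean. Its exponent gives the dimension of the invariant
structure under the bright state. Its amplitude records how the packet is
spread in the actions. For IVR, this gives a precise classical meaning to a
comparison of the correlators of different couplings. On a given torus they are
in the ratio of their values of $\Delta/\sigma_E$.

The results have definite limits. They are asymptotic, and the onset of the
limit depends on the torus and the couplings. The conditions that give the
exact limit of $\sigma_E$ and $g\to1$ are assumptions on the classical
dynamics, and have not been verified for the two-resonance model. Without them
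one has the bounds (\ref{bounds}), (\ref{defect}) and (\ref{gbound}). For $r<d$
we have no upper bound on $g$, so the dip is established at power-law
resolution only. In chaotic regions we have treated the covariance but not the
intensity variance, which remains the missing part of a theory covering the
whole phase space.

\begin{thebibliography}{99}
\bibitem{gruebele} M. Gruebele, Adv. Chem. Phys. {\bf 114}, 193 (2000).
\bibitem{wj} Y. Weissman and J. Jortner, J. Chem. Phys. {\bf 77}, 1486 (1982).
\bibitem{st} S. Tomsovic, Phys. Rev. Lett. {\bf 77}, 4158 (1996).
\bibitem{cllt} N. R. Cerruti, A. Lakshminarayan, J. H. Lefebvre, and
S. Tomsovic, Phys. Rev. E {\bf 63}, 016208 (2001).
\bibitem{kct} S. Keshavamurthy, N. R. Cerruti, and S. Tomsovic,
arXiv:nlin/0202005.
\bibitem{ckt} N. R. Cerruti, S. Keshavamurthy, and S. Tomsovic,
Phys. Rev. E {\bf 68}, 056205 (2003); arXiv:nlin/0306050.
\bibitem{cdv} Y. Colin de Verdi\`ere, Invent. Math. {\bf 43}, 15 (1977).
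\bibitem{laz} V. F. Lazutkin, {\em KAM Theory and Semiclassical Approximations
to Eigenfunctions}, with an addendum by A. I. Shnirelman (Springer, 1993).
\bibitem{popov} G. Popov, Ann. Henri Poincar\'e {\bf 1}, 223 and 249 (2000).
\bibitem{ak} J. Asch and A. Knauf, Commun. Math. Phys. {\bf 205}, 113 (1999);
arXiv:math-ph/9812006.
\bibitem{hassell} A. Hassell, Ann. of Math. {\bf 171}, 605 (2010).
\bibitem{gomes} S. Gomes, arXiv:1811.07718.
\bibitem{gh} S. Gomes and A. Hassell, arXiv:1811.11346.
\bibitem{yl} H. Yuan and Y. Li, arXiv:2502.11445.
\bibitem{ds} M. Dimassi and J. Sj\"ostrand, {\em Spectral Asymptotics in the
Semi-Classical Limit} (Cambridge University Press, 1999).
\bibitem{zworski} M. Zworski, {\em Semiclassical Analysis} (AMS, 2012).
\bibitem{py} P. Pechukas, Phys. Rev. Lett. {\bf 51}, 943 (1983);
T. Yukawa, Phys. Rev. Lett. {\bf 54}, 1883 (1985).
\bibitem{fan} K. Fan, Proc. Natl. Acad. Sci. USA {\bf 35}, 652 (1949);
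see also C. Davis, Arch. Math. {\bf 8}, 276 (1957).
\bibitem{pv} F. Planchon and L. Vega, Ann. Sci. \'Ec. Norm. Sup\'er.
{\bf 42}, 261 (2009).
\bibitem{kato} T. Kato, {\em Perturbation Theory for Linear Operators}
(Springer, 1966), Chap.~VII.
\bibitem{gp} V. Guillemin and T. Paul, Commun. Math. Phys. {\bf 294}, 1 (2010);
M. Hitrik, J. Sj\"ostrand, and S. V\~u Ng\d{o}c, Amer. J. Math. {\bf 129},
105 (2007).
\bibitem{guw} V. Guillemin, A. Uribe, and Z. Wang, Lett. Math. Phys. {\bf 106},
1695 (2016); M. Combescure and D. Robert, {\em Coherent States and Applications
in Mathematical Physics} (Springer, 2012).
\bibitem{lerma} S. Lerma-Hern\'andez, J. Ch\'avez-Carlos,
M. A. Bastarrachea-Magnani, L. F. Santos, and J. G. Hirsch, arXiv:1710.05937.
\bibitem{mazur} P. Mazur, Physica {\bf 43}, 533 (1969).
\bibitem{kuster} B. K\"uster, Ann. Global Anal. Geom. {\bf 52}, 57 (2017).
\bibitem{poschel} J. P\"oschel, Commun. Pure Appl. Math. {\bf 35}, 653 (1982).
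\end{thebibliography}
\end{document}
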